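# Periods of the spectral flow in the supersymmetric t-J model with 1/r² interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral flow of the supersymmetric t-J model with 1/r² interaction is determined for every eigenstate. The cusps of the spectrum are resolved by weak screening, and the continuation of a level through a cusp is shown to be a Knuth equivalence of words. This gives closed formulas for the periods. On a ring of $N$ sites with $Q\ge1$ holes and $M\ge2$ electrons of each spin, the ground state returns after $N/\gcd(2,N)$ quanta of charge flux. When only one spin component is twisted, it returns after $N(M+Q-1)/\gcd(M,Q)$ quanta. The period $N$ inferred from the motif picture is recovered in the second case when the path is slightly displaced.

## I. Introduction

One quantum of flux brings the spectrum of a ring back to itself, but permutes the individual levels. The number of quanta after which a given level returns was studied by Sutherland and Shastry [1]. It has since been used to detect pairing in correlated electron systems [2].

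Fukui and Kawakami proposed to read exclusion statistics from this period in models with 1/r² interaction, and found the value 2 for the Haldane–Shastry chain [3]. For the supersymmetric t-J model [4], they constructed Jastrow eigenstates at rational twist angles and followed them by shifting the motif of the asymptotic Bethe ansatz [5]. They concluded that the period on a doped ring is generally $N$, whether both spin components are twisted (Type I) or only one (Type II). The motif argument also gives period $\nu$ for the SU($\nu$) ground state [6].

Liu and Wang extended the solution to irrational flux and constructed conserved charges [7]. They left the period open, remarking that it depends on the electron number and may exceed $N$. Recently Klabbers and Lefebvre related the twisted spin chain to the periodic one and showed that the twisted Bethe equations miss some states [8].

The difficulty is that the levels have cusps, and many levels meet exactly at the cusps. Continuity of the energy therefore does not determine the flow. In this paper we smooth the cusps by screening the interaction and follow the joint eigenvectors of the conserved charges. We obtain a rule that continues every eigenstate, for any number of bosonic and fermionic components. From it we derive the period under charge flux, Eq. (14), for every state on lines parallel to the Type I line and for every singlet on that line. For the ground state with $M\ge2$ and $Q\ge1$ the periods are as follows.

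| Twist | On the line | On a nearby parallel line |
|---|---|---|
| Type I | $N/\gcd(2,N)$ | $N/\gcd(2,N)$ |
| Type II | $N(M+Q-1)/\gcd(M,Q)$ | $N$ |

We also show that, on generic paths, the half-filling period 2 of the pure spin twist persists at every doping for every state with $S^z=0$.

The main external input is the theorem of Halacheva, Kamnitzer, Rybnikov and Weekes on the monodromy of Gaudin eigenvectors [9]. Related theorems describe the monodromy within a fixed Yangian or trigonometric Gaudin representation [10], whereas here the representation changes from one cusp to the next. Bethe ansatz methods inside Haldane–Shastry multiplets were developed in [11].

Section II defines the model and the flow. Section III labels the eigenstates by words. Section IV derives the crossing rule and the periods, and Section V gives a summary.

## II. Model Hamiltonian

Each of the $N$ sites carries one particle, and each particle has a bosonic or fermionic colour. In the t-J model the colours are the bosonic hole $\circ$ and the fermions $\uparrow,\downarrow$. A state is a function of the positions $x_1,\dots,x_N$, which form a permutation of the sites. It is symmetric in the bosons of each colour and antisymmetric in the fermions of each colour.

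Colour $a$ has a real twist $\phi_a$ in units of $2\pi$, and $\phi_i$ denotes the twist of particle $i$. With $K_{ij}$ exchanging $x_i$ and $x_j$, the Hamiltonian is

$$
H=\frac{N(N^2-1)}{12}-\frac12\sum_{i<j}J_{\phi_i-\phi_j}(x_i-x_j)K_{ij},\qquad
J_\phi(n)=\frac{N^2}{\pi^2}\sum_{l\in\mathbb Z}\frac{e^{2\pi i\phi(n+lN)/N}}{(n+lN)^2}. \tag{1}
$$

For $\phi_\circ=0$, the Hamiltonian of [5] is $(\pi/N)^2[2H-(N-Q)(N^2-1)/3]$. Raising $\phi_i$ by one conjugates $H$ by $z_i=e^{2\pi ix_i/N}$, and we identify states related by this gauge transformation.

Summing the Fourier series gives, for $|\phi|\le1$,

$$
J_\phi(n)=\frac1{\sin^2(\pi n/N)}+2i\phi\cot\frac{\pi n}N-2|\phi| . \tag{2}
$$

The last term produces cusps on the *walls* $\phi_a-\phi_b\in\mathbb Z$. Both the Type I line $\phi_\uparrow=\phi_\downarrow$ and the Type II line $\phi_\downarrow=\phi_\circ$ lie inside walls.

To smooth the cusps, replace $1/r^2$ by Inozemtsev's screened interaction $c^2/\sinh^2(cr)$ [12], with $c=\pi^2\epsilon/N$. The difference of the two interactions has Fourier transform $\pi|k|-\pi k\coth(\pi k/2c)$. By Poisson summation, screening adds to $J_\phi(n)$ the term

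$$
-2\sum_l\delta(\phi-l)e^{2\pi iln/N},\qquad \delta(u)=u\coth(u/\epsilon)-|u| .
$$

Cut the circle $\mathbb R/\mathbb Z$ at a point occupied by no twist, so that all twists lie in an interval of length $1-\eta$ with $\eta>0$. Only $l=0$ then matters. Up to terms of order $e^{-2\eta/\epsilon}$, the screened Hamiltonian is

$$
H_\epsilon=H_0+2\sum_i\phi_iG_i , \tag{3}
$$

$$
G_i=\frac12\sum_{j\ne i}\left(\frac{\kappa_i+\kappa_j}{\kappa_i-\kappa_j}+\frac{z_i+z_j}{z_i-z_j}\right)K_{ij},\qquad \kappa_i=e^{2\phi_i/\epsilon}, \tag{4}
$$

where $H_0$ is the untwisted Hamiltonian (1). We have given every particle its own twist, as is done for elliptic Dunkl operators [13].

We shall see that the $G_i$ commute with each other and with $H_0$, and that their joint eigenlines extend continuously to coinciding twists. **We define the spectral flow as the continuation of these eigenlines in the limit $\epsilon\to0$.** This is the analogue of following Bethe roots. The period of a state is the least number of flux insertions after which its line returns.

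## III. Exact eigenstates for arbitrary twists

We first treat the particles as distinguishable, and impose the statistics in Sec. III C.

### A. Action of the Dunkl operators

For $\phi_1<\dots<\phi_N<\phi_1+1$ and $\epsilon\to0$, the $G_i$ tend to

$$
d_i=\frac12\sum_{j\ne i}\left(\operatorname{sgn}(i-j)+\frac{z_i+z_j}{z_i-z_j}\right)K_{ij}, \tag{5}
$$

and $H=H_0+2\sum_i\phi_id_i$ exactly. These Hermitian operators are the frozen Dunkl operators. They commute with each other and with $H_0$ [14], and they satisfy the degenerate affine Hecke relation

$$
K_{i,i+1}d_{i+1}-d_iK_{i,i+1}=1 . \tag{6}
$$

Let $(Cf)(x_1,\dots,x_N)=z_Nf(x_N,x_1,\dots,x_{N-1})$. Gauge covariance gives $CH(\phi_1,\dots,\phi_N)C^{-1}=H(\phi_2,\dots,\phi_N,\phi_1+1)$. Comparing coefficients, we get

$$
Cd_iC^{-1}=d_{i-1}\quad(d_0=d_N),\qquad CH_0C^{-1}=H_0+2d_N . \tag{7}
$$

For a permutation $\pi=\pi_1\cdots\pi_N$, let $D(\pi)$ be the set of $k$ such that $k+1$ stands to the left of $k$. We claim that there is an eigenvector with

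$$
d_i=\pi_i-\frac{N+1}2,\qquad H_0=\sum_{k\in D(\pi)}k(N-k). \tag{8}
$$

The constant function gives the identity permutation. Two operations produce further eigenvectors.

1. If $|\pi_{i+1}-\pi_i|>1$, the invertible operator $K_{i,i+1}-(\pi_{i+1}-\pi_i)^{-1}$ exchanges $\pi_i$ and $\pi_{i+1}$, by (6). It changes neither $H_0$ nor $D$. These exchanges connect all permutations with the same $D$.
2. By (7), $C$ moves the entry $k=\pi_1$ to the end and changes $H_0$ by $N+1-2k=k(N-k)-(k-1)(N-k+1)$. It replaces $k-1$ by $k$ in $D$, where $0$ and $N$ are ignored.

Suppose that $D\ne\emptyset$ has least element $k$. Some permutation with this $D$ ends in $k$, and it is the image under $C$ of a permutation with smaller $\sum_{k\in D}k$. Induction proves (8). The $N!$ labels are distinct, so these vectors form a basis. It is a lattice counterpart of the basis of Takemura and Uglov [15].

### B. Action of the charges $G_i$

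The $G_i$ are combinations of the $d_i$ and $K_{ij}$. Hence they commute with $H_0$ and preserve the span $W_D$ of the vectors with given $D$.

Draw a ribbon of $N$ boxes, placing box $k+1$ above box $k$ if $k\in D$ and to its right otherwise. Write it as a skew shape $\lambda/\mu$. Putting $i$ in box $\pi_i$ identifies the basis of $W_D$ with the standard tableaux of this shape.

Let $V$ be the vector representation of $\mathfrak{gl}_L$, with $L$ large. Consider the space $\operatorname{Hom}(V_\lambda,V_\mu\otimes V^{\otimes N})$, on which $K_{ij}$ permutes the factors $V$. Let $\Omega_{0i}$ be the Casimir coupling between $V_\mu$ and the $i$th factor. The operators $\Omega_{0i}+\sum_{j<i}K_{ij}$ satisfy (6). Up to a constant shift, they have the same simple joint spectrum as the $d_i$ on $W_D$ [16].

The two modules are isomorphic, because each is the unique irreducible quotient of the module induced from one weight $\pi$. Under this isomorphism,

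$$
G_i=\kappa_i\left[\frac{\Omega_{0i}}{\kappa_i}+\sum_{j\ne i}\frac{K_{ij}}{\kappa_i-\kappa_j}\right]+\text{const}. \tag{9}
$$

The brackets are the commuting Gaudin Hamiltonians for the points $0,\kappa_1,\dots,\kappa_N$. We use the following results of [9].

**(G1)** The Gaudin algebra, which contains these Hamiltonians, has simple spectrum on the above space for all real positions of the points. This remains true on the compactification in which clusters of points collide, and the eigenlines vary continuously there.

**(G2)** For a fixed order of the points, the eigenlines are labelled by the highest weight elements of weight $\lambda$ in the crystal $B(\mu)\otimes B^{\otimes N}$. For $\kappa_1\ll\dots\ll\kappa_N$, the label is given by the intermediate highest weights. When a cluster collides, the line factorizes into an internal and an external part, just as the crystal element does when its factors are regrouped.

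**(G3)** When one cluster passes through the next, the label changes by the crystal commutor. This is a crystal isomorphism $B_1\otimes B_2\to B_2\otimes B_1$ that is natural in both factors.

The $G_i$ have simple joint spectrum for $\kappa_1\ll\dots\ll\kappa_N$, and hence on a dense set by analyticity. The eigenlines of Sec. II therefore exist and coincide with the Gaudin eigenlines.

The crystal element attached to $\pi$ lists the rows of the boxes $\pi_1,\dots,\pi_N$. When rows are counted from the bottom, $\pi$ is the standardization of this list. We can therefore use the usual dictionary between crystals and the Robinson–Schensted correspondence [17,18]. A cluster of consecutive particles corresponds to a factor of the word $\pi$. The recording tableau of this factor labels the internal state of the cluster, and its shape gives the permutation symmetry. A crystal isomorphism preserves the insertion tableau, that is, the Knuth class of the factor.

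### C. Eigenvalues

Order the colours by their twists, breaking ties in a fixed way, and number the particles colour by colour. We call a set of colours whose twists agree along the path a *species*. The particles of each colour form a collided cluster, and so do the colours of each species. If a species has more than two colours, we keep their relative position inside the cluster fixed.

Let $\pi_a$ be the factor of $\pi$ belonging to colour $a$. By (G2), an eigenline is physical exactly when $\pi_a$ is increasing for bosonic $a$ and decreasing for fermionic $a$. Put $w_k=a$ when $k$ occurs in $\pi_a$. The physical eigenstates are thus labelled by all words $w=w_1\cdots w_N$ with the given numbers of letters. From now on, "site $k$" means position $k$ in this label.

Away from crossings and for $\epsilon\to0$, $G_i$ equals $d_i$ plus exchange terms within its own species. Moving the cut past the lowest species conjugates these operators by a power of $C$. By (7), this rotates $\pi$ and leaves $w$ unchanged. The label $w$ is therefore independent of the cut.

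The exchange terms cancel when $G_i$ is summed over a species. Equation (8) and a summation by parts then give

$$
E_w=\sum_{k=1}^{N-1}k(N-k)\left[\phi_{w_{k+1}}-\phi_{w_k}+\theta(w_k,w_{k+1})\right]. \tag{10}
$$

Here $\theta(a,b)=1$ if $a>b$ or if $a=b$ is fermionic, and $\theta(a,b)=0$ otherwise. At zero twist this is the known vertex-model formula [19]. The positions with $\theta=0$ are the 1's of the motif in [5], up to reflection.

For $M$ electrons of each spin, the ground state has its holes in the middle of the motif [5,7]. Its ribbon has one row of length $Q+2$ and $M-1$ rows of length 2. A row holds at most one $\uparrow$ and one $\downarrow$, so the ribbon admits only one word with this content. For the orders $\circ<\uparrow<\downarrow$ and $\downarrow<\circ<\uparrow$, respectively, the word is

$$
(\uparrow\downarrow)^j\circ^Q(\uparrow\downarrow)^{M-j},\qquad
\downarrow(\uparrow\downarrow)^j\circ^Q(\uparrow\downarrow)^{M-1-j}\uparrow, \tag{11}
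$$

with $j=\lfloor M/2\rfloor$ or $\lfloor(M-1)/2\rfloor$.

## IV. Spectral flow

### A. Crossing rule

We say that species $A$ *overtakes* species $B$ when $\phi_A-\phi_B$ increases through an integer. In the variables $\kappa$, the cluster $A$ then passes through the cluster $B$. By (G3), the factor $\pi_A\pi_B$ changes by a crystal isomorphism, which preserves its Knuth class. Naturality preserves the internal state of each cluster. We obtain the following rule.

**Crossing rule.** *When $A$ overtakes $B$, the factor $\pi_A\pi_B$ is replaced by a Knuth equivalent word $\pi'_B\pi'_A$, and the rest of $\pi$ is unchanged. The words $\pi'_A$ and $\pi'_B$ have the same recording tableaux as $\pi_A$ and $\pi_B$. If $A$ or $B$ is a single colour, these conditions determine the result.*

For the last assertion, the number of words satisfying the conditions is a Littlewood–Richardson coefficient [17, Sec. 5.1]. One of its shapes is a row or a column, so it equals one by Pieri's rule.

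### B. Flow along generic paths

On a generic path each species is a single colour. Let $R_{ab}$ be the map on words when $a$ overtakes $b$, so that $R_{ba}=R_{ab}^{-1}$. It changes only the letters $a$ and $b$. Let $u_1<u_2<\cdots$ be their sites.

*Opposite statistics.* The insertion tableau of $\pi_a\pi_b$ is a hook. It is therefore determined by the set of $j$ for which $u_{j+1}$ stands to the left of $u_j$. If the fermionic factor comes first, this happens exactly when site $u_{j+1}$ carries the fermion. If it comes second, this happens exactly when $u_j$ does. Hence:

**(R1)** When a fermion overtakes a boson, the subword formed by these two letters is rotated one step to the left.

*Equal statistics.* For two fermions, match the letters as brackets, with $a$ opening and $b$ closing. The insertion tableau has two columns, and the second consists of the sites of the matched closing letters. Exchange the matched letters, and replace the unmatched subword $b^qa^p$ by $a^pb^q$. The new word has the same brackets with $b$ opening, and hence the same tableau. Equivalently:

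**(R2)** When fermion $a$ overtakes fermion $b$, match the brackets $a\cdots b$ around the ring and exchange the matched letters. For two bosons, $b$ opens and $a$ closes.

These maps are the combinatorial R-matrices of rows and columns, and they satisfy the Yang–Baxter equation [18]. A small loop around an intersection of walls involves either three colours or two disjoint pairs of colours, so it acts trivially. The flow along a generic path therefore depends only on its endpoints. In particular, the maps $T_a$ induced by $\phi_a\to\phi_a+1$ commute.

For the t-J model with cyclic order $(\circ,\uparrow,\downarrow)$, and with maps acting from right to left,

$$
T_\uparrow=R_{\uparrow\circ}R_{\uparrow\downarrow},\qquad
T_\downarrow=R_{\downarrow\uparrow}R_{\downarrow\circ},\qquad
F=T_\uparrow T_\downarrow=R_{\uparrow\circ}R_{\downarrow\circ}. \tag{12}
$$

The map $F$ describes one quantum of charge flux. At half filling, $T_\uparrow$ is the periodic box–ball system, whose periods and relation to the Bethe ansatz are known [20]. Box–ball systems with fermionic letters were introduced in [21].

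Suppose that $a$ and $b$ have the same statistics and the same number of particles. All brackets in (R2) then close, so $R_{ab}$ is the exchange $X$ of the two letters. Start with $a$ just below $b$, and let $R$ describe $a$ overtaking all the remaining colours. Then

$$
T_a=RX,\qquad T_b=X(XRX)=T_a .
$$

By path independence, this equality holds for any starting order. It has two consequences on generic paths.

- In the SU($\nu$) chain with equal numbers of all colours, $T_a$ permutes the colours cyclically. Every state therefore has period exactly $\nu$.
- In the t-J model with $S^z=0$, we have $T_\uparrow T_\downarrow^{-1}=1$ and $T_\uparrow^2=F$. A pure spin twist returns every state once $\phi_\uparrow-\phi_\downarrow$ has increased by 2, at any doping. For $Q>0$ this is the first value at which the boundary conditions recur.

### C. Charge flux in the metallic phase

Let $Q\ge1$, and read $w$ cyclically. Call each adjacent $\uparrow\downarrow$ a *pair* and write it as $\bullet$. Let $m$ be the number of pairs. We refer to holes and pairs as *gaps*, and to the remaining electrons as *singles*. There are $g=Q+m$ gaps, and the word has a unique decomposition

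$$
w=\prod_\gamma y_\gamma s_\gamma,\qquad y_\gamma\in\{\circ,\bullet\},\qquad s_\gamma=\downarrow^{a_\gamma}\uparrow^{b_\gamma}.
$$

We extend it periodically to all integers $\gamma$. Let $X_\gamma$ be the last site of $y_\gamma$, and put $v_\gamma=1$ for a pair and $v_\gamma=0$ for a hole.

For a pair, put $(e,d)=(\uparrow,\downarrow)$ and $(f,u)=(\downarrow,\uparrow)$. For a hole, put $(e,d)=(f,u)=(\emptyset,\circ)$. In both cases $y=ed=uf$ and $de=fu$. By (R1), $R_{\downarrow\circ}$ turns $w$ into

$$
\prod_\gamma e_\gamma\downarrow^{a_\gamma}d_{\gamma+1}\uparrow^{b_\gamma}
=\prod_\gamma\downarrow^{a_\gamma}f_{\gamma+1}u_{\gamma+1}\uparrow^{b_\gamma},
$$

where the equality only regroups the letters. Next, $R_{\uparrow\circ}$ gives $\prod_\gamma f_{\gamma+1}s_\gamma u_{\gamma+2}$, in which block $\gamma$ starts at site $X_\gamma$. Regrouping once more, we find

$$
F:\qquad s_\gamma\to s_\gamma,\qquad y_\gamma\to y_{\gamma+1},\qquad X_\gamma\to X_\gamma-1+v_{\gamma+1}. \tag{13}
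$$

The singles thus keep their arrangement, while the pattern of pairs and holes slides through them.

Suppose that the cyclic sequences $(s_\gamma)$ and $(y_\gamma)$ consist of $\alpha$ and $\beta$ repetitions of their shortest periods. We have $F^tw=w$ exactly when some shift $\gamma\to\gamma+c$ restores both sequences and the positions. The sequences are restored when

$$
c=ig/\alpha,\qquad c+t=jg/\beta
$$

for integers $i,j$. Since $X_{\gamma+1}-X_\gamma=|s_\gamma|+1+v_{\gamma+1}$, iterating (13) gives

$$
X_{\gamma+c}(t)-X_\gamma(0)=\frac{i(N-m)}\alpha+\frac{jm}\beta-t .
$$

This vanishes exactly when $i(N+Q)/\alpha=jQ/\beta$. The least positive solution gives the period

$$
\boxed{\;P=\frac{N(Q+m)}{\gcd\big(\beta(N+Q),\,\alpha Q\big)}\;} \tag{14}
$$

for every eigenstate on a generic line parallel to the Type I line.

On the Type I line itself, the electrons form one species. A state is a singlet exactly when the tableau of $\pi_\uparrow\pi_\downarrow$ has two equal columns. This means that all brackets $\uparrow\cdots\downarrow$ close without passing from site $N$ to site 1. We draw such a state as a set of noncrossing arcs on the ring.

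Both tableaux in the crossing rule are now rectangles. The rule is therefore the combinatorial R-matrix, which commutes with promotion [18]. Promotion rotates the holes and the arcs by one site [22], so we may rotate the diagram before applying the rule.

In the diagram, call an arc between neighbouring sites a pair. If there is a pair, rotate it to sites 1 and 2. Otherwise rotate a hole to site 1. By (13), $Fw$ then has no pair across the boundary, and no single has crossed the boundary. Hence $Fw$ is again a singlet word. Each factor of $F$ preserves the Knuth class, so $Fw$ is the word required by the crossing rule.

Equation (13) thus holds for arc diagrams. **Formula (14) therefore holds for every singlet on the Type I line**, with $\alpha$ the number of rotational symmetries of the diagram formed by the singles, their arcs and the unlabelled gaps.

The ground state (11) has no singles, so $\alpha=g=M+Q$, $\beta=1$ and $N+Q=2g$. Its period, both on and off the line, is

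$$
P_{\rm I}=N/\gcd(2,N).
$$

This gives 3 for the six-site example of [5], as found there, and shows that the period is halved on every even ring. A state with one single, one block of holes and $m\ge1$ has period $N(Q+m)/\gcd(N,Q)>N$ off the line. This is consistent with the long periods noticed in [7].

### D. Flux on one spin component

Let there be $M\ge2$ electrons of each spin and $Q\ge1$ holes. We need one observation.

**(R3)** If every $\downarrow$ is immediately preceded, cyclically, by $\uparrow$, then $T_\uparrow$ rotates the word one site to the left.

Indeed, such a word consists of pieces $\circ$, $\uparrow$ and $\uparrow\downarrow$. The map $R_{\uparrow\downarrow}$ reverses each piece. Then $R_{\uparrow\circ}$ replaces the last letter of each piece by the original first letter of the next, which is the rotation.

The ground state therefore has period $N$ on nearby lines parallel to the Type II line. This reproduces the motif shift of [5].

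On the Type II line itself, $\uparrow$ overtakes the species $B=(\downarrow,\circ)$. Call the first letter of $w$ other than $\uparrow$ its *leading letter*. The word $\pi_B$ first decreases and then increases. Its decreasing run has length $M$ if the leading letter is $\downarrow$, and length $M+1$ otherwise. This length fixes the recording tableau, so the leading letter is conserved.

This conservation law expresses the permutation symmetry of the holes and down spins, which is exact also for the screened Hamiltonian. A rigid rotation of the ground state changes the leading letter, so it cannot be the flow on this line.

Suppose that $w$ has leading letter $\downarrow$, and let $w^\circ$ be obtained by changing this letter to $\circ$. The words $w$ and $w^\circ$ have the same $\pi$, and $T_\uparrow$ preserves the Knuth class. Uniqueness in the crossing rule then gives two tests.

1. If $T_\uparrow w$ has leading letter $\downarrow$, the flow sends $w$ to $T_\uparrow w$.
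2. If $T_\uparrow w^\circ$ has leading letter $\circ$, the flow sends $w$ to $T_\uparrow w^\circ$ with that letter changed back to $\downarrow$.

Put $n=M+Q-1$, and consider the words

$$
W(y_1\cdots y_n;p)=\downarrow y_1\cdots y_p\uparrow y_{p+1}\cdots y_n,\qquad 0\le p\le n, \tag{15}
$$

where the $y$'s consist of $M-1$ pairs and $Q$ holes. By (11), the ground state has this form with $p=n$. Write $y'=y_2\cdots y_ny_1$. There are three cases.

**(a) $y_1=\circ$ and $p\ge1$.** By (R3), $T_\uparrow$ rotates $w^\circ$, and the result begins with $\circ$. Test 2 gives $W(y';p-1)$ after one step.

**(b) $y_1=\circ$ and $p=0$.** Rule (R3) and test 2 give $\uparrow\downarrow y_2\cdots y_n\circ$. Rule (R3) and test 1 then give $W(y';n)$. This takes two steps.

**(c) $y_1=\bullet$.** The word begins with $\downarrow\uparrow$, and its second letter other than $\uparrow$ is $\downarrow$. The map $R_{\uparrow\downarrow}$ flips all spins, so $T_\uparrow w$ begins with $\uparrow\downarrow$. Consequently $T_\uparrow^2w$ begins with $\downarrow$. Test 1 applies twice, and the two steps give $T_\uparrow^2w=Fw$. For $p<n$, Eq. (13) keeps the single $\downarrow$ at site 1 and gives $W(y';p)$. For $p=n$, the word consists cyclically of pairs and holes, and $F$ rotates it by two sites. This again gives $W(y';p)$.

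The intermediate words in (b) and (c) begin with $\uparrow$, so they are not of the form (15).

At each return to the family (15), the sequence $y$ has been rotated once. Each hole lowers $p$ by one modulo $n+1=M+Q$. A full rotation of $y$ takes $2(M-1)+Q=N-2$ steps, plus one step whenever $p$ passes from $0$ to $n$.

For the ground state, the cyclic sequence $\bullet^{M-1}\circ^Q$ has no rotational symmetry. The state therefore returns after $k$ full rotations, where $k$ is the least positive integer with $kQ\equiv0\pmod{M+Q}$. Thus $k=(M+Q)/\gcd(M,Q)$. During this time $p$ passes from $0$ to $n$ exactly $Q/\gcd(M,Q)$ times. Hence

$$
\boxed{\;P_{\rm II}=\frac{(M+Q)(N-2)+Q}{\gcd(M,Q)}=\frac{N(M+Q-1)}{\gcd(M,Q)}\;} \tag{16}
$$

This always exceeds $N$. For $N=6$ and $M=Q=2$, the example considered in [5], cases (a)–(c) give the orbit

↓∘∘↑↓↑ → ↓∘↑↓↑∘ → ↓↑↓↑∘∘ → ↑↓∘↓∘↑ → ↓∘↑∘↑↓ → ↓↑∘↑↓∘ → ↑↓↑↓∘∘ → ↓↑↓∘∘↑ → ↑↓∘∘↑↓ → ↓∘∘↑↓↑.

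Its length is 9, while the period on a displaced line is 6.

## V. Summary

Weak screening turns each cusp of the twisted 1/r² model into a Gaudin problem. The resulting crossing rule continues every eigenstate, including on paths that lie inside a wall. On generic paths it reduces to the explicit rules (R1) and (R2).

For the doped t-J model, the period under charge flux is (14), and the ground-state value is $N/\gcd(2,N)$. When one spin component is twisted, the ground-state period is $N$ on a displaced line. On the line itself a conserved symmetry lengthens it to (16), which is of order $N^2$ at fixed doping when $M$ and $Q$ are coprime. On generic paths the pure spin twist keeps period 2 in the sector $S^z=0$. The macroscopic period on lines parallel to Type II therefore comes from the charge flux that this twist contains.

These results concern the continuation of eigenlines defined in Sec. II, and we have not studied real-time evolution under a changing flux. For nonsinglet states on the Type I line and general excited states on the Type II line, the crossing rule determines the orbit, but we have no closed formula for its length.
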